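\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Sc}}
\newcommand{\Acirc}{\mathring{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dsigma}{\,\mathrm{d}\sigma}
\newcommand{\dt}{\,\mathrm{d}t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Local foliations by surfaces of Willmore type]{A short construction of local foliations by surfaces of Willmore type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Lamm--Metzger--Schulze and
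  Ikoma--Malchiodi--Mondino that, in a Riemannian three-manifold,
  area-constrained Willmore spheres foliate a punctured neighborhood of
  each non-degenerate critical point of the scalar curvature. The
  implicit function theorem is applied once, at the round sphere. The
  only curvature computation is that of the leading term in the energy
  of a geodesic sphere.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $(M,g)$ be a smooth Riemannian manifold of dimension three. The
Willmore energy of a closed surface $\Sigma\subset M$ with mean
curvature $H$ (the trace of the second fundamental form $A$) is
\begin{equation*}
  \CF(\Sigma)=\frac14\int_\Sigma H^2\dmu .
\end{equation*}
We are interested in critical points of $\CF$ among surfaces of given
area $|\Sigma|$. Under a variation with speed $f$ in the direction of
the unit normal $\nu$ one has \cite[Theorem 3.2]{HP}
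\begin{equation}
  \label{eq:variation}
  \delta(\mathrm{d}\mu)=Hf\dmu,\qquad
  \delta H=-\Delta f-\big(|A|^2+\Ric(\nu,\nu)\big)f .
\end{equation}
Write $\Acirc$ for the trace free part of $A$ and put
$W:=\Delta H+H|\Acirc|^2+H\Ric(\nu,\nu)$. Integration by parts then
gives, for every constant $\lambda$,
\begin{equation}
  \label{eq:first-variation}
  \delta\Big(\CF(\Sigma)+\frac\lambda2|\Sigma|\Big)
  =-\frac12\int_\Sigma (W-\lambda H)f\dmu .
\end{equation}
A surface is said to be \emph{of Willmore type} if, for some
$\lambda\in\bR$, it solves
\begin{equation}
  \label{eq:main}
  \Delta H+H|\Acirc|^2+H\Ric(\nu,\nu)=\lambda H .
\end{equation}

In a closed manifold, minimizers of $\CF$ exist for every small area
\cite{LM13}, and small spheres of Willmore type with controlled energy
concentrate at critical points of the scalar curvature $\Scal$
\cite{LM10,LauMon}. The following converse is the counterpart of Ye's
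theorem on spheres of constant mean curvature \cite{Ye}. It was proved
independently by Lamm, Metzger and Schulze \cite[Theorem 1.1]{LMS} and
by Ikoma, Malchiodi and Mondino \cite{IMM}.

\begin{theorem}
  \label{thm:main}
  Suppose that $p\in M$ is a critical point of $\Scal$ at which the
  Hessian $\nabla^2\Scal(p)$ is non-degenerate. Then there are $a_0>0$,
  an open neighborhood $U$ of $p$, and smooth embedded spheres
  $\Sigma_a$, $0<a<a_0$, such that $\Sigma_a$ has area $a$ and solves
  \eqref{eq:main} for some $\lambda=\lambda(a)$. These spheres are
  pairwise disjoint and their union is $U\setminus\{p\}$.
\end{theorem}

One looks for the $\Sigma_a$ as graphs over geodesic spheres of small
radius $r$. The difficulty is that translations make the limiting
Euclidean problem degenerate, and the known proofs deal with this in
two stages. In \cite{LMS} the operator $W$ is expanded on geodesic
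spheres up to order $r^4$, its linearization in the curved metric is
differentiated twice in $r$, and the equation is solved first in the
kernel and then on its complement. In \cite{IMM} the equation is first
solved modulo the kernel for every center. These solutions and their
derivatives are then estimated, in order to expand a reduced functional
and follow its critical point. Metsch \cite[Section 3.3]{Metsch}
describes a variant of the second route, based on work of
Alessandroni--Kuwert \cite{AK} and of Mattuschka, and shortens its last
step by a symmetry argument.

The proof given here differentiates the energy with respect to the
center \emph{before} anything has been solved, keeping the graph
function fixed. The rescaled metric is Euclidean up to order $r^2$, so
this derivative is divisible by $r^2$ for \emph{every} graph function.
We use the quotient in place of the three degenerate components of
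\eqref{eq:main}. The new system is equivalent to \eqref{eq:main} for
$r>0$, and at $r=0$ it has the round sphere as a non-degenerate
solution. A single application of the implicit function theorem
therefore produces the center, the graph function and the multiplier,
and it also shows that the center has zero initial velocity. We need no
expansion of $W$, no reduced functional and no estimates for
approximate solutions.

In section~\ref{sec:expansion} we compute the energy of geodesic
spheres, in section~\ref{sec:equation} we solve the equation, and in
section~\ref{sec:foliation} we finish the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:uniqueness} records the local
uniqueness which comes with the method.

\subsection*{Remarks}
The rescaled graphs with moving center are those of Ye \cite{Ye}.
Detecting the kernel components of an equation by varying the energy is
the principle behind variational reductions such as \cite{AB,PX,IMM},
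and dividing a degenerate equation by the small parameter is a
classical device for bifurcation from a manifold of solutions, compare
\cite{Weinstein}. Negative radii and evenness in $r$ appear in
\cite{Metsch}, where they are applied to the solutions of the reduced
problem; we need them only for geodesic spheres. The paper \cite{IMM}
also determines the index of the leaves and proves uniqueness of the
foliation under an energy bound. We do not address those results.

\section{The Willmore energy of geodesic spheres}
\label{sec:expansion}

We use normal coordinates at $p$ to identify a neighborhood of $p$ with
a ball around $0\in\bR^3$. Extend the coordinate basis at $p$ to a
smooth orthonormal frame $e_1,e_2,e_3$ by radial parallel transport,
and set
\begin{equation*}
  F_\tau(y):=\exp_\tau\big(y^ie_i(\tau)\big)
\end{equation*}
for small $\tau,y\in\bR^3$. This map is smooth in $(\tau,y)$, with
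$F_\tau(0)=\tau$ and $F_0(y)=y$. Each $F_\tau$ is a normal coordinate
system at $\tau$, so that (see for instance \cite[Section 5]{LP})
\begin{equation}
  \label{eq:normal}
  (F_\tau^*g)_{ij}(y)=\delta_{ij}+O(|y|^2),\qquad
  \det(F_\tau^*g)(y)=1-\tfrac13\Ric_\tau(y,y)+O(|y|^3).
\end{equation}
Let $S^2\subset\bR^3$ be the unit sphere, with area element
$\mathrm{d}\sigma$, and let $S_r(\tau)=F_\tau(rS^2)$ be the geodesic
sphere of radius $r>0$ around $\tau$.

\begin{lemma}
  \label{lem:energy}
  For each small $\tau$ we have
  $\CF(S_r(\tau))=4\pi-\frac{2\pi}{3}\Scal(\tau)\,r^2+O(r^3)$ as $r\to0$.
\end{lemma}

\begin{proof}
  By the Gauss lemma and \eqref{eq:normal}, the area element of
  $S_r(\tau)$ is $w^2\dsigma$, where $w$ is the smooth function
  \begin{equation*}
    w(r,x)=r\big(\det(F_\tau^*g)(rx)\big)^{1/4}
    =r-\tfrac1{12}\Ric_\tau(x,x)\,r^3+O(r^4).
  \end{equation*}
  The spheres move with unit normal speed, so \eqref{eq:variation}
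  gives $H=2\partial_rw/w$. Hence
  \begin{equation*}
    \CF(S_r(\tau))=\int_{S^2}(\partial_rw)^2\dsigma
    =\int_{S^2}\Big(1-\tfrac12\Ric_\tau(x,x)\,r^2\Big)\dsigma+O(r^3),
  \end{equation*}
  and it remains to use $\int_{S^2}x^ix^j\dsigma=\frac{4\pi}3\delta_{ij}$.
\end{proof}

\section{The equation}
\label{sec:equation}

Fix $\alpha\in(0,1)$. In what follows $r\in\bR$, $\tau\in\bR^3$ and
$\varphi\in C^{4,\alpha}(S^2)$ are small, and $r$ may be zero or
negative. Define
\begin{equation*}
  S_\varphi:=\{(1+\varphi(x))x\mid x\in S^2\},\qquad
  S(r,\tau,\varphi):=F_\tau(rS_\varphi).
\end{equation*}
We parameterize both by $x\in S^2$ and use outward normals. On the ball
$\{|y|<2\}$ consider the metrics
\begin{equation*}
  g^{r,\tau}_{ij}(y):=(F_\tau^*g)_{ij}(ry).
\end{equation*}
They are smooth in $(r,\tau,y)$, and \eqref{eq:normal} shows that
\begin{equation}
  \label{eq:flat}
  g^{0,\tau}_{ij}=\delta_{ij},\qquad
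  \partial_r\big|_{r=0}\,g^{r,\tau}_{ij}=0 .
\end{equation}
For $\kappa\in\bR$ let
\begin{equation*}
  \CL(r,\tau,\varphi,\kappa):=\int_{S_\varphi}
  \Big(\frac{H^2}4+\frac\kappa2\Big)\dmu,\qquad
  \CE(r,\tau,\varphi,\kappa):=W-\kappa H,
\end{equation*}
where all quantities are those of $S_\varphi$ in the metric
$g^{r,\tau}$. For $r\neq0$ this metric is the pull back of $r^{-2}g$
under $y\mapsto F_\tau(ry)$. Thus, in terms of the surface
$\Sigma=S(r,\tau,\varphi)$ in $(M,g)$ and of $\lambda=\kappa/r^2$,
\begin{equation}
  \label{eq:scaling}
  \CL=\CF(\Sigma)+\frac\lambda2|\Sigma|,\qquad
  \CE=|r|^3\,(W_\Sigma-\lambda H_\Sigma).
\end{equation}
So our task is to solve $\CE=0$ for $r>0$.

At a point $x$, both $\CE$ and the integrand of $\CL$ are smooth
functions of $x$, of $\kappa$, of the derivatives of $\varphi$ up to
order four, and of finitely many derivatives of $g^{r,\tau}$ at
$(1+\varphi(x))x$. Hence $\CL$ and $\CE$ are smooth maps with values in
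$\bR$ and $C^{0,\alpha}(S^2)$, respectively. By \eqref{eq:flat} and the
chain rule,
\begin{equation}
  \label{eq:at-zero}
  \text{at $r=0$:}\quad
  \CL\text{ and }\CE\text{ do not depend on $\tau$,}\quad
  \partial_r\CL=0,\quad\partial_r\CE=0 .
\end{equation}
Taylor's formula now gives
\begin{equation}
  \label{eq:G}
  \CL(r,\tau,\varphi,\kappa)
  =\CL(0,0,\varphi,\kappa)+r^2\,\CG(r,\tau,\varphi,\kappa)
\end{equation}
with the smooth function
$\CG=\int_0^1(1-t)(\partial_r^2\CL)(tr,\tau,\varphi,\kappa)\dt$. In
particular $\partial_\tau\CL=r^2\partial_\tau\CG$. For $r\ne0$ we have
\begin{equation*}
  \CG(r,\tau,0,0)=r^{-2}\big(\CF(S_{|r|}(\tau))-4\pi\big).
\end{equation*}
This is even in $r$, and Lemma~\ref{lem:energy} gives its limit as
$r\to0$. Therefore
\begin{equation}
  \label{eq:G-at-zero}
  \CG(0,\tau,0,0)=-\frac{2\pi}3\Scal(\tau),\qquad
  \partial_r\CG(0,\tau,0,0)=0 .
\end{equation}

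Let $K_1=\operatorname{Span}\{x^1,x^2,x^3\}$ and
$K=\operatorname{Span}\{1\}\oplus K_1$. With orthogonal complements
taken in $L^2(S^2,\mathrm{d}\sigma)$, put
\begin{equation*}
  X:=C^{4,\alpha}(S^2)\cap K^\perp,\qquad
  Y:=C^{0,\alpha}(S^2)\cap K_1^\perp,
\end{equation*}
and let $P:C^{0,\alpha}(S^2)\to Y$ be the projection with kernel $K_1$.
The system we solve is $\Phi=0$, where
\begin{equation*}
  \Phi:=(\partial_\tau\CG,\;P\CE)
\end{equation*}
is a smooth map from a neighborhood of the origin in
$\bR\times\bR^3\times X\times\bR$ to $\bR^3\times Y$.

\begin{lemma}
  \label{lem:equivalent}
  If $(r,\tau,\varphi)$ is sufficiently small and $r>0$, then
  $\Phi(r,\tau,\varphi,\kappa)=0$ if and only if
  $\CE(r,\tau,\varphi,\kappa)=0$.
\end{lemma}

\begin{proof}
  Vary $\tau^i$ and keep all other arguments fixed. The surface
  $S(r,\tau,\varphi)$ then moves with normal speed
  \begin{equation*}
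    f_i(x)=g\big((\partial_{\tau^i}F_\tau)(ry),\nu\big),
    \qquad y=(1+\varphi(x))x .
  \end{equation*}
  Denote by $n$ and $\mathrm{d}\mu$ the unit normal and the area
  element of $S_\varphi$ in $g^{r,\tau}$, so that
  $\nu=dF_\tau|_{ry}(n)$. From \eqref{eq:first-variation},
  \eqref{eq:scaling} and \eqref{eq:G} we get
  \begin{equation}
    \label{eq:balance}
    r^2\partial_{\tau^i}\CG=\partial_{\tau^i}\CL
    =-\frac1{2r}\int_{S^2}\CE f_i\dmu .
  \end{equation}
  Thus $\CE=0$ implies $\Phi=0$.

  Conversely, let $\Phi=0$. Then $\CE=\sum_jb_jx^j$ for some
  $b\in\bR^3$, and \eqref{eq:balance} becomes
  \begin{equation*}
    \sum_jb_j\int_{S^2}x^jf_i\dmu=0,\qquad i=1,2,3 .
  \end{equation*}
  As $(r,\tau,\varphi)\to0$ we have $n\to x$ and
  $\mathrm{d}\mu\to\mathrm{d}\sigma$ uniformly. Since $F_\tau(0)=\tau$
  and $F_0=\mathrm{id}$, also $f_i\to x^i$ uniformly. So the matrix
  $\int x^jf_i\dmu$ tends to $\frac{4\pi}3\delta_{ij}$, and $b=0$ once
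  $(r,\tau,\varphi)$ is small.
\end{proof}

\begin{proposition}
  \label{prop:solution}
  Let $p$ be as in Theorem~\ref{thm:main}. There are $r_0>0$ and a
  smooth curve
  \begin{equation*}
    (-r_0,r_0)\to\bR^3\times X\times\bR:
    r\mapsto(\tau(r),\varphi(r),\kappa(r)),
  \end{equation*}
  vanishing together with its first derivative at $r=0$, such that for
  $0<r<r_0$ the surface $\Sigma(r):=S(r,\tau(r),\varphi(r))$ is a smooth
  embedded sphere which solves \eqref{eq:main} with
  $\lambda=\kappa(r)/r^2$.
\end{proposition}

\begin{proof}
  The Euclidean unit sphere has $H=2$ and $\Acirc=0$, so
  $\CE(0,\tau,0,0)=0$. Together with \eqref{eq:G-at-zero} and
  $\nabla\Scal(p)=0$ this gives $\Phi(0)=0$.

  On this sphere $H$ is constant and $H|\Acirc|^2$ vanishes to second
  order. The linearization of $W$ is therefore $\Delta\,\delta H$, which
  by \eqref{eq:variation} is the operator $-\Delta(\Delta+2)$. Using
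  \eqref{eq:at-zero} and \eqref{eq:G-at-zero}, we find that the
  derivative of $\Phi$ at the origin with respect to $\tau$ and
  $(\varphi,\kappa)$ has the block form
  \begin{equation*}
    \begin{pmatrix}
      -\frac{2\pi}3\nabla^2\Scal(p) & *\\[2pt]
      0 & T
    \end{pmatrix},
    \qquad T(\psi,k)=-\Delta(\Delta+2)\psi-2k .
  \end{equation*}
  The self-adjoint elliptic operator $\Delta(\Delta+2)$ multiplies
  spherical harmonics of degree $\ell$ by
  $(\ell-1)\ell(\ell+1)(\ell+2)$, so its kernel is $K$. By Schauder
  theory it maps $X$ isomorphically onto
  $C^{0,\alpha}(S^2)\cap K^\perp$. The term $-2k$ supplies the
  constants, and so $T:X\times\bR\to Y$ is an isomorphism. As
  $\nabla^2\Scal(p)$ is invertible, so is the block matrix.

  By the implicit function theorem, the zeros of $\Phi$ near the origin
  form a smooth curve $(r,\tau(r),\varphi(r),\kappa(r))$ through the
  origin. Equations \eqref{eq:at-zero} and \eqref{eq:G-at-zero} also
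  say that $\partial_r\Phi(0)=0$, whence
  $(\tau',\varphi',\kappa')(0)=0$. For small $r>0$ the embedded sphere
  $\Sigma(r)$ solves \eqref{eq:main}, by Lemma~\ref{lem:equivalent} and
  \eqref{eq:scaling}.

  Smoothness follows from the usual bootstrap. If
  $\varphi(r)\in C^{m,\alpha}$ with $m\ge4$, then \eqref{eq:main} is a
  linear elliptic equation of second order for $H$ with coefficients in
  $C^{m-2,\alpha}$. Hence $H\in C^{m,\alpha}$, and the mean curvature
  equation of the graph gives $\varphi(r)\in C^{m+1,\alpha}$.
\end{proof}

\section{The foliation}
\label{sec:foliation}

For $r>0$ the sphere $\Sigma(r)$ is the image of $\Psi(r,\cdot)$, where
\begin{equation*}
  \Psi:(-r_0,r_0)\times S^2\to\bR^3,\qquad
  \Psi(r,x):=F_{\tau(r)}\big(r(1+\varphi(r)(x))x\big).
\end{equation*}
This map is of class $C^4$, because $r\mapsto\varphi(r)$ is a smooth
curve in $C^{4,\alpha}(S^2)$.

\begin{proposition}
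  \label{prop:foliation}
  For every sufficiently small $r_1>0$ there is an open neighborhood
  $U$ of $p$ such that $\Psi:(0,r_1)\times S^2\to U\setminus\{p\}$ is a
  $C^4$ diffeomorphism.
\end{proposition}

\begin{proof}
  We have $\Psi(0,x)=0$ and $\partial_r\Psi(0,x)=\tau'(0)+x=x$. Hence
  $\Psi=rZ$, where $Z(r,x)=\int_0^1(\partial_r\Psi)(tr,x)\dt$ is of
  class $C^3$ and $Z(0,x)=x$. For small $|r|$ we may thus define
  \begin{equation*}
    \Theta(r,x):=\Big(r|Z(r,x)|,\frac{Z(r,x)}{|Z(r,x)|}\Big)
    \in\bR\times S^2 .
  \end{equation*}
  This map fixes $\{0\}\times S^2$ pointwise, and there the
  $r$-derivative of its first component is $1$. So $d\Theta$ is
  invertible along $\{0\}\times S^2$. By the inverse function theorem
  and compactness, for small $r_1$ the map $\Theta$ is a diffeomorphism
  from $(-r_1,r_1)\times S^2$ onto an open neighborhood $N$ of
  $\{0\}\times S^2$.

  Now $\Theta$ preserves the sign of $r$, and for $r>0$ it is just
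  $\Psi$ written in polar coordinates. Therefore $\Psi$ maps
  $(0,r_1)\times S^2$ diffeomorphically onto the open set
  $\{sx\mid(s,x)\in N,\ s>0\}$. This set omits $p=0$ and contains a
  punctured ball around it. Adding $p$ gives $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  In view of Propositions~\ref{prop:solution} and~\ref{prop:foliation},
  we only have to label the leaves by their area. We have
  $|\Sigma(r)|=r^2v(r)$, where $v(r)$ is the area of $S_{\varphi(r)}$ in
  $g^{r,\tau(r)}$. The function $v$ is smooth on $(-r_0,r_0)$ with
  $v(0)=4\pi$, so $(r^2v)'=r(2v+rv')>0$ for small $r>0$. For small $r_1$
  the map $r\mapsto|\Sigma(r)|$ is thus a bijection from $(0,r_1)$ onto
  an interval $(0,a_0)$. Let $\Sigma_a$ be the leaf of area $a$.
\end{proof}

\section{Local uniqueness}
\label{sec:uniqueness}

Since the graph function was never divided by $r^2$, uniqueness holds in
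a neighborhood of $\varphi=0$ whose size does not depend on $r$. In
\cite[Section 5]{LMS} the graph function is required to be of order
$r^2$.

\begin{corollary}
  \label{cor:uniqueness}
  Let $p$ be as in Theorem~\ref{thm:main}. There is $\eps>0$ with the
  following property. If $0<r<\eps$, $|\tau|<\eps$, $\varphi\in X$,
  $\|\varphi\|_{C^{4,\alpha}}<\eps$, and $S(r,\tau,\varphi)$ solves
  \eqref{eq:main} for some $\lambda\in\bR$, then
  $S(r,\tau,\varphi)=\Sigma(r)$.
\end{corollary}

\begin{proof}
  Put $\kappa=r^2\lambda$, so that $\CE(r,\tau,\varphi,\kappa)=0$. Then
  $\kappa=W/H$ on $S_\varphi$ in the metric $g^{r,\tau}$, and this
  quotient tends to $0$ as $(r,\tau,\varphi)\to0$. If $\eps$ is small,
  Lemma~\ref{lem:equivalent} shows that $(r,\tau,\varphi,\kappa)$ is a
  zero of $\Phi$ close to the origin. It therefore lies on the curve
  found in the proof of Proposition~\ref{prop:solution}.
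\end{proof}

\end{document}
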